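\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\usepackage[margin=1.0in]{geometry}

\DeclareMathOperator{\sign}{sign}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{A short proof of non-uniqueness and selection in a two-state mean field game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bayraktar and Zhang studied the two-state follow-the-crowd mean field game with background jump rate $\eta$. They showed that it can have several solutions exactly when $\eta<\frac12$, and that for $\eta=0$ the $N+1$-player equilibria select the one given by the entropy solution of the master equation. We give a short, self-contained proof of these results. A single Wronskian comparison shows that the characteristics do not cross, that the solution they carry is smooth off the shock, and that their periods are monotone. The value functions then converge, at rate $1/N$, by a maximum principle.
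\end{abstract}

\maketitle

\section{Introduction}

Mean field games, which go back to Lasry and Lions \cite{LL} and to Huang, Malham\'e and Caines \cite{HMC}, describe symmetric games with many weakly interacting players. For monotone costs the master equation has a smooth solution, and Cardaliaguet, Delarue, Lasry and Lions \cite{CDLL} used it to prove that closed-loop Nash equilibria converge. The finite state theory is due to Bayraktar and Cohen \cite{BC} and to Cecchin and Pelino \cite{CP}. Without monotonicity the limit game may have many solutions, and one must find out which of them the finite games select.

This paper concerns the follow-the-crowd game of Hajek and Livesay \cite{HL}, who raised the selection question for it and counted its solutions when the population starts evenly split. Bayraktar and Zhang \cite{BZ}, building on the treatment of an anti-monotone terminal cost by Cecchin, Dai Pra, Fischer and Pelino \cite{CDFP}, obtained the following theorem.
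\begin{enumerate}[(a)]
\item The mean field game has a unique solution if $\eta\ge\frac12$. If $\eta<\frac12$, there is an explicit threshold for the initial majority. At or above it the solution is unique, and below it the number of solutions grows without bound with the horizon. For an even split the number is known exactly.
\item The solutions along which the majority never changes make up the entropy solution of the master equation.
\item If $\eta=0$, a player who agrees with the majority does not move. Away from an even split, the value functions and trajectories of the $N+1$-player game converge to those given by the entropy solution.
\end{enumerate}
We prove all three parts, in the precise form of Propositions \ref{p:count}, \ref{p:entropy} and \ref{p:majority}--\ref{p:chaos}. They contain Propositions 3.1, 3.2, 4.1, 5.1 and Remark 5.1 of the arXiv version of \cite{BZ}. (The journal version has a corrigendum, which we have not seen. No result of either version is used below.)

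There are two simplifications. In \cite{BZ}, parts (a) and (b) are proved by solving a nonlinear oscillator by quadrature, showing that two period integrals are monotone, and excluding crossings of characteristics in a five-step case analysis. We replace this by Lemma \ref{l:sturm}, whose proof uses only that the restoring force per unit displacement decreases with the displacement. The lemma also gives the transversality that makes the entropy solution smooth off the shock. For the convergence in (c), \cite{BZ} refers to the stochastic arguments of \cite{CDFP,CP}. We observe that the Nash system is triangular on each side of the shock, so the error in the values can be bounded directly in the maximum norm.

Several ingredients are borrowed. The oscillator \eqref{osc} and the idea of stopping characteristics on the symmetry axis come from \cite{BZ}. The Wronskian argument is Sturm's, and monotonicity of the period for such restoring forces is a classical criterion of Opial \cite{Op}. The inequalities propagated in Proposition \ref{p:majority} are those of \cite{CDFP,BZ}, and only their verification is shortened. Inserting the master equation into the Nash system is the idea of \cite{CDLL}, and the final coupling is standard \cite{Sz}. Other selection results concern vanishing common noise \cite{DF,CDe} or open-loop equilibria of diffusion games \cite{DF,CDi,DJS}, and do not cover the closed-loop game considered here.

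Section \ref{s:model} sets up the game. Parts (a), (b) and (c) are proved in Sections \ref{s:nonuniq}, \ref{s:master} and \ref{s:select} respectively.

\section{The two-state game}\label{s:model}

There are $N+1$ players, with states $Z_j(s)\in\{0,1\}$ for $s\in[0,T]$. Player $j$ chooses a feedback $\alpha^j(s,\mathbf Z(s))\ge0$ and changes state at rate $\alpha^j+\eta$, where $\eta\ge0$. Let $\theta^j(s)$ be the fraction of the other $N$ players who are in state $0$. Player $j$ minimizes
\[
\mathbb E\int_0^T\Big[f(Z_j(s),\theta^j(s))+\tfrac12\alpha^j(s,\mathbf Z(s))^2\Big]ds,
\qquad f(0,\theta)=1-\theta,\quad f(1,\theta)=\theta .
\]
All differential equations will be written in the \emph{time to go} $t=T-s$, and a dot means $d/dt$.

Let $V_i(n)=V_i(t,n)$ be the value of a player in state $i$ when $n$ of the others are in state $0$, and put $\alpha_i(n)=(V_i(n)-V_{1-i}(n))_+$. The unique Nash equilibrium in Markov feedback strategies is the one in which everybody uses $\alpha$, where $V(0,\cdot)=0$ and
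\begin{equation}\label{HJB}\tag{HJB}
\begin{aligned}
\dot V_i(n)={}&f(i,\tfrac nN)-\tfrac12\alpha_i(n)^2+\eta\big(V_{1-i}(n)-V_i(n)\big)\\
&+(N-n)\big(\alpha_1(n+1-i)+\eta\big)\big(V_i(n+1)-V_i(n)\big)\\
&+n\big(\alpha_0(n-i)+\eta\big)\big(V_i(n-1)-V_i(n)\big);
\end{aligned}
\end{equation}
see \cite{GMS} and \cite[Section II]{HL}. Terms with a zero prefactor are omitted. Costs are nonnegative and the zero control costs at most $t$, so $0\le V\le t$. Thus this locally Lipschitz system has a unique global solution, and uniqueness gives the symmetry $V_1(n)=V_0(N-n)$.

To state the limit equations, write $y_\pm=\max(\pm y,0)$ and set
\begin{gather*}
F_0(\theta,y)=1-\theta-\tfrac12y_-^2+\eta y,\qquad F_1(\theta,y)=\theta-\tfrac12y_+^2-\eta y,\\
b(\theta,y)=(1-\theta)(y_++\eta)-\theta(y_-+\eta).
\end{gather*}
The mean field game in which a fraction $\bar\theta\in[0,1]$ starts in state $0$ is
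\begin{equation}\label{MFG}\tag{MFG}
\dot\theta=-b(\theta,u_1-u_0),\qquad \dot u_i=F_i(\theta,u_1-u_0),\qquad \theta(T)=\bar\theta,\quad u_i(0)=0 .
\end{equation}
Its first equation is a Kolmogorov equation in the time $s$, so $\theta$ stays in $[0,1]$. The master equation for $U_i(t,\theta)$ is
\begin{equation}\label{ME}\tag{ME}
\partial_tU_i=F_i(\theta,U_1-U_0)+b(\theta,U_1-U_0)\,\partial_\theta U_i,\qquad U_i(0,\cdot)=0 .
\end{equation}

\section{Non-uniqueness}\label{s:nonuniq}

Put $x=2\theta-1$, $y=u_1-u_0$, $m=2\bar\theta-1$ and $h(y)=2\eta y+\frac12y|y|$. Since $u_0,u_1$ are recovered from $(x,y)$ by integration, \eqref{MFG} is equivalent to
\begin{equation}\label{xy}
\dot x=h'(y)x-y,\qquad \dot y=x-h(y),\qquad y(0)=0,\quad x(T)=m .
\end{equation}
Substituting $x=\dot y+h(y)$ and writing $v=x(0)$, we get
\begin{equation}\label{osc}
\ddot y+k(y)y=0,\quad y(0)=0,\quad \dot y(0)=v,\qquad\text{where } k(y)=1-4\eta^2-3\eta|y|-\tfrac12y^2 .
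\end{equation}

To rule out blow-up, we modify $k$ on $\{|y|>2\}$ so that it is bounded, while remaining even, and smooth and strictly decreasing on $(0,\infty)$. This does not affect the solutions with $|x(T)|\le1$. Indeed, for either version of $k$, suppose that $y$ exceeds $\sqrt2$ during $[0,T]$. Then $y>\sqrt2$ and $\dot y>0$ at some time. Since $k<0$ on $(\sqrt2,\infty)$, $y$ is convex and increasing from then on, and $x(T)>h(\sqrt2)\ge1$. The case $y<-\sqrt2$ is symmetric.

Let $y_v$ be the solution of the modified equation, which is global, and let $x_v=\dot y_v+h(y_v)$. Both are odd and continuous in $v$. We have shown that \emph{the solutions of \eqref{MFG} correspond bijectively to the $v\in\mathbb R$ with $x_v(T)=m$}, and that they satisfy $|y|\le\sqrt2$.

The oscillator conserves energy:
\begin{equation}\label{energy}
\dot y_v^2+K(y_v)=v^2,\qquad K(y):=\int_0^y2zk(z)\,dz,\qquad K(y)=y^2-h(y)^2\ \text{ for }|y|\le2 .
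\end{equation}
The potential $K$ is even, increases on $[0,\bar y]$ and decreases on $[\bar y,\infty)$, where $\bar y=(\sqrt{\eta^2+2}-3\eta)_+$. Set
\[
\bar x=h(\bar y)=\big(1-\eta^2-\eta\sqrt{\eta^2+2}\big)_+,\qquad v_*=\sqrt{K(\bar y)} .
\]
The numbers $\bar y,\bar x,v_*$ are positive if $\eta<\frac12$ and zero otherwise. For $v>0$, let $\tau(v)$ and $P(v)$ be the first positive zeros of $x_v$ and $y_v$. There are two cases.
\begin{itemize}
\item If $v\ge v_*$, then $\dot y_v$ could vanish only at an equilibrium, so it never does. Hence $x_v,y_v>0$ for $t>0$, and $\tau(v)=P(v)=\infty$.
\item If $v<v_*$, then $y_v$ oscillates with the amplitude $A(v)\in(0,\bar y)$ given by $K(A(v))=v^2$. It reaches $A(v)$ at time $P(v)/2$, and $(x_v,y_v)$ changes sign under $t\mapsto t+P(v)$. We have $x_v(0)=v$, $x_v(P(v))=-v$, and $\dot x_v=-y_v$ at any zero of $x_v$. So $\tau(v)<P(v)$, and $\tau(v)$ is a simple zero and the only zero of $x_v$ in $[0,P(v)]$.
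\end{itemize}

\begin{lemma}\label{l:sturm}
Let $0<v<w$. Then $x_w(t)/w\ge x_v(t)/v$ for $0\le t<\tau(v)$. If $v<v_*$, then also $\tau(w)>\tau(v)$ and $P(w)>P(v)$.
\end{lemma}

\begin{proof}
Let $(0,t_1)$ be the maximal interval on which $0<y_v<y_w$. It is nonempty because $v<w$. On it the Wronskian $W=\dot y_wy_v-y_w\dot y_v$ satisfies
\[
\dot W=\big(k(y_v)-k(y_w)\big)y_vy_w>0,\qquad W(0)=0 .
\]
So $W>0$, and $y_w/y_v$ increases from its initial value $w/v>1$. Therefore the interval can end only when $y_v$ vanishes, that is, $t_1=P(v)$. If $t_1<\infty$, then $0<W(t_1)=v\,y_w(t_1)$, whence $P(w)>P(v)$. Finally, on $(0,t_1)$,
\[
\frac{x_w}{y_w}-\frac{x_v}{y_v}=\frac{W}{y_vy_w}+\frac{y_w-y_v}2>0 .
\]
Thus $x_w>(y_w/y_v)x_v\ge(w/v)x_v$ at every time in $(0,t_1)$ at which $x_v\ge0$. This gives the first claim, and for $v<v_*$ it shows that $x_w>0$ on $[0,\tau(v)]$.
\end{proof}

For $\eta<\frac12$, define
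\[
\omega=\sqrt{1-4\eta^2},\qquad T_j=\frac{j\pi-\arccos(2\eta)}{\omega}\quad(j\ge1).
\]
For $\eta\ge\frac12$, put $T_1=\infty$.

\begin{lemma}\label{l:period}
If $\eta<\frac12$, then $\tau$ and $P$ are increasing homeomorphisms from $(0,v_*)$ onto $(T_1,\infty)$ and $(\pi/\omega,\infty)$ respectively.
\end{lemma}

\begin{proof}
They are strictly increasing by Lemma \ref{l:sturm}, and continuous because the zeros are simple. Since $x_{v_*}$ has no zero, $P(v)>\tau(v)\to\infty$ as $v\uparrow v_*$. The function $z=y_v/v$ solves $\ddot z+k(vz)z=0$ with $z(0)=0$, $\dot z(0)=1$, and $k(0)=\omega^2$. So, as $v\downarrow0$,
\[
y_v(t)/v\to\omega^{-1}\sin(\omega t),\qquad x_v(t)/v\to\omega^{-1}\sin\big(\omega t+\arccos(2\eta)\big)
\]
in $C^1$ on bounded intervals. The first positive zeros of these limits are $\pi/\omega$ and $T_1$.
\end{proof}

Let $\nu(t)=0$ for $t\le T_1$ and $\nu(t)=\tau^{-1}(t)$ for $t>T_1$. Then $x_{\nu(t)}(t)=0$, and $x_v>0$ on $[0,t]$ if and only if $v>\nu(t)$.

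\begin{lemma}\label{l:foliation}
For $t\ge0$ and $x>0$ there is exactly one $v=v(t,x)$ such that $x_v(t)=x$ and $x_v>0$ on $[0,t]$. The function $v(t,x)$ is smooth on $[0,\infty)\times(0,\infty)$, and $v(t,0+)=\nu(t)$.
\end{lemma}

\begin{proof}
By Lemma \ref{l:sturm}, $x_v(t)/v$ is positive and nondecreasing in $v\in(\nu(t),\infty)$. So $v\mapsto x_v(t)$ increases strictly and continuously from $0$ to $\infty$ on this interval. On the relatively open set $\{(t,v):v>0,\ 0\le t<\tau(v)\}$ we have $y_v(t)\ge0$. As $h$ and $k$ are smooth on $[0,\infty)$, both $x_v(t)$ and $y_v(t)$ are smooth in $(t,v)$ there. Monotonicity of $x_v(t)/v$ now gives $\partial_vx_v(t)\ge x_v(t)/v>0$, and the implicit function theorem applies.
\end{proof}

\begin{prop}\label{p:count}
Let $m=2\bar\theta-1$.
\begin{enumerate}[(i)]
\item If $|m|\ge\bar x$, then \eqref{MFG} has exactly one solution for every $T>0$. In particular this holds for every $\bar\theta$ when $\eta\ge\frac12$.
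\item If $|m|<\bar x$, then the number of solutions tends to infinity as $T\to\infty$.
\item If $\eta<\frac12$ and $m=0$, then the number of solutions is $1+2\,\#\{j\ge1:T_j<T\}$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) We first check that $|x_v|<\bar x$ at all times if $0<|v|<v_*$. For $0\le y\le\bar y$,
\[
(\bar x-h(y))^2+K(y)=v_*^2+(1-\bar x)(\bar y-y)^2 ,
\]
because both sides are polynomials of the form $(1-\bar x)y^2+c_1y+c_0$ with value $v_*^2$ and slope $0$ at $\bar y$. Since $\bar x\le1$ and $|y_v|<\bar y$, \eqref{energy} gives $|\dot y_v|<\bar x-h(|y_v|)$, and so $|x_v|<\bar x$.

Hence $x_v(T)=m$ forces $v=0$ or $|v|\ge v_*$, and then $x_v$ vanishes identically or never. If $m=0$, this leaves only $v=0$. If $m\ne0$, Lemma \ref{l:foliation} and oddness give exactly one $v$.

(ii) Since $h(A(v))\to\bar x$ as $v\uparrow v_*$, we can fix $\hat v\in(0,v_*)$ such that $h(A(v))>|m|$ on $[\hat v,v_*)$. For each integer $j\ge0$ with $(j+\frac12)P(\hat v)\le T$, Lemma \ref{l:period} gives $w_j\in[\hat v,v_*)$ with $(j+\frac12)P(w_j)=T$, and $w_0>w_1>\cdots$. At time $T$ the function $y_{w_j}$ is at a turning point, so $x_{w_j}(T)=(-1)^jh(A(w_j))$. Thus $x_v(T)=m$ has a root in each interval $(w_{j+1},w_j)$, and there are at least $T/P(\hat v)-\frac32$ solutions.

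(iii) If $v\ge v_*$, then $x_v$ has no zero. If $0<v<v_*$, its zeros are $\tau(v)+(j-1)P(v)$, $j\ge1$. By Lemma \ref{l:period} the $j$-th zero increases continuously from $T_j$ to $\infty$ as $v$ runs through $(0,v_*)$. It therefore equals $T$ for one $v$ if $T_j<T$, and for none otherwise. Different $j$ give different $v$. Adding the negatives of these values and $v=0$ gives the count.
\end{proof}

\section{The master equation}\label{eq:ME}\label{s:master}

Subtracting the two equations in \eqref{ME}, we find that $Y=U_1-U_0$, as a function of $t$ and $x=2\theta-1\in[-1,1]$, should solve
\begin{equation}\label{CL}
\partial_tY+\partial_x\big[g(x,Y)\big]=0,\qquad Y(0,\cdot)=0,\qquad g(x,y)=xh(y)-\tfrac12(x^2+y^2).
\end{equation}
Put $\Phi(x,y,c)=\sign(y-c)(g(x,y)-g(x,c))$. Following Kru\v zkov \cite{Kr}, a bounded function $Y$ is an \emph{entropy solution} if $Y(t,\cdot)\to0$ in $L^1$ as $t\downarrow0$ and, for every $c\in\mathbb R$,
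\begin{equation}\label{Kr}
\partial_t|Y-c|+\partial_x\big[\Phi(x,Y,c)\big]+\sign(Y-c)\,g_x(x,c)\le0
\end{equation}
in the sense of distributions on $(0,\infty)\times(-1,1)$.

Extend $v(t,x)$ to $x<0$ as an odd function. For $0<|x|\le1$, with $v=v(t,x)$ and $\theta=\frac{1+x}2$, define
\begin{equation}\label{defU}
Y(t,x)=y_v(t),\qquad U_i(t,\theta)=\int_0^tF_i\Big(\frac{1+x_v(r)}2,\,y_v(r)\Big)dr .
\end{equation}

\begin{prop}\label{p:entropy}
On $\{\theta\ne\frac12\}$ the function $U$ is smooth and solves \eqref{ME}, with $U_1-U_0=Y$ and $xY\ge0$. The function $Y$ is the entropy solution of \eqref{CL}. Its traces are $Y(t,0\pm)=\pm\nu(t)$, so its shock curve is $\{x=0,\ t>T_1\}$.
\end{prop}

\begin{proof}
Smoothness and the sign follow from Lemma \ref{l:foliation}, since $y_v$ has the sign of $v$ on $(0,t]$. Let $(\theta(r),u(r))_{r\le t}$ be the solution of \eqref{MFG} with horizon $t$ that corresponds to $v=v(t,x)$. By uniqueness in Lemma \ref{l:foliation}, $v(r,x_v(r))=v$ for all $r\le t$. Hence $U_i(r,\theta(r))=u_i(r)$. This gives $U_1-U_0=Y$, and differentiating it at $r=t$ gives \eqref{ME}.

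By continuity, $Y(t,0+)=y_{\nu(t)}(t)\ge0$. Where $x_v=0$ we have $\dot y_v=-h(y_v)$, and \eqref{energy} reads $y_v^2=v^2$. So $Y(t,0\pm)=\pm\nu(t)$. Moreover $|Y|\le\min(t,\sqrt2)$, because $\dot y_v\le x_v\le1$ for $v>0$ along the curves used. Off $x=0$ the solution is classical, and \eqref{Kr} holds with equality. Integrating by parts on $\{|x|>\varepsilon\}$ and letting $\varepsilon\downarrow0$, we see that the left side of \eqref{Kr} is the measure on $\{x=0\}$ with density
\[
\Phi(0,\nu,c)-\Phi(0,-\nu,c)=\tfrac12\big(\sign(\nu-c)-\sign(-\nu-c)\big)(c^2-\nu^2),\qquad \nu=\nu(t).
\]
This is negative if $|c|<\nu$ and zero otherwise.
\end{proof}

\begin{remark}
The entropy solution is unique without boundary conditions. For two entropy solutions, Kru\v zkov's doubling of variables \cite{Kr} gives $\partial_t|Y-\tilde Y|+\partial_x[\Phi(x,Y,\tilde Y)]\le0$. Since $\sign(x)g_y(x,y)\ge-(1-|x|)|y|$, we have $\sign(x)\Phi\ge-C(1-|x|)$. Testing with $\min(1,(1-|x|)/\varepsilon)$ and letting $\varepsilon\downarrow0$ gives $Y=\tilde Y$ a.e.
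\end{remark}

\begin{remark}\label{r:induced}
For $\bar\theta\ne\frac12$, the solution of \eqref{MFG} \emph{induced by the entropy solution} is the one with $v=v(T,2\bar\theta-1)$. It is the only solution along which $\theta$ never equals $\frac12$. We write $\theta^*(s)=\frac12(1+x_v(T-s))$ for its flow in the original time. Along it, $u_i(T-s)=U_i(T-s,\theta^*(s))$.
\end{remark}

\section{The $N+1$-player game and the selected equilibrium}\label{s:select}

Throughout this section $\eta=0$. Put $Y_n=V_1(n)-V_0(n)$, so that
\[
\alpha_1(n)=(Y_n)_+,\qquad \alpha_0(n)=(Y_n)_-,\qquad Y_{N-n}=-Y_n,\qquad |Y_n|\le t .
\]

\begin{prop}\label{p:majority}
At all times, $Y_n\ge0$ for $n\ge N/2$ and $Y_n\le0$ for $n\le N/2$. Thus a player who agrees with at least half of the others uses the zero control.
\end{prop}

\begin{proof}
Consider the functions $Y_n$ for $N/2<n\le N$ and $q_n=V_0(n)-V_0(n+1)$ for $N/2\le n<N$. We claim that \emph{at any time when all of them are nonnegative, each one that vanishes has a positive derivative}. At such a time $\alpha_0(n)=0$ for all $n\ge N/2$ (recall that $Y_{N/2}=0$ for even $N$), so
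\[
\dot V_0(n)=1-\tfrac nN-(N-n)Y_{n+1}q_n\le1-\tfrac nN\qquad(n\ge N/2).
\]
If $q_n=0$, equality holds, and so $\dot q_n\ge\frac1N$. If $Y_n=0$ with $n>N/2$, then $\alpha_1(n)=0$. Also $\alpha_0(n-1)=0$, since either $n-1\ge N/2$, or $n-1=N-n$ and $Y_{n-1}=-Y_n=0$. Hence $\dot V_1(n)=\frac nN$ and $\dot Y_n\ge\frac{2n}N-1>0$. This proves the claim.

All these functions vanish at $t=0$. By the claim they are positive for small $t>0$, and there can be no first time at which one of them returns to zero. The case $n\le N/2$ follows by symmetry.
\end{proof}

\begin{prop}\label{p:value}
For $\delta\in(0,\frac12)$ there is $C=C(T,\delta)$ such that
\[
\big|V_i(t,n)-U_i(t,\tfrac nN)\big|\le\frac CN\qquad\text{whenever } i\in\{0,1\},\quad t\le T,\quad \big|\tfrac nN-\tfrac12\big|\ge\delta .
\]
\end{prop}

\begin{proof}
By symmetry it suffices to treat the set $I$ of those $n\le N$ with $\theta:=n/N\ge\frac12+\delta$. We may assume $N\ge1/\delta$, so that $n-1\ge N/2$ on $I$. By Propositions \ref{p:majority} and \ref{p:entropy}, for $n\in I$ the equations \eqref{HJB} and \eqref{ME} reduce to
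\begin{align*}
\dot V_i(n)&=f(i,\theta)-\tfrac i2Y_n^2+(1-\theta)\,Y_{n+1-i}\,N\big(V_i(n+1)-V_i(n)\big),\\
\partial_tU_i&=f(i,\theta)-\tfrac i2Y^2+(1-\theta)\,Y\,\partial_\theta U_i ,
\end{align*}
where $Y=Y(t,2\theta-1)$. Let $e_i(n)=V_i(t,n)-U_i(t,\theta)$ and $E(t)=\max_{i,\,n\in I}|e_i(n)|$. Subtracting,
\begin{gather*}
\dot e_i(n)=(N-n)Y_{n+1-i}\big(e_i(n+1)-e_i(n)\big)+R_i(n),\\
R_i(n)=\tfrac i2(Y^2-Y_n^2)+(1-\theta)\Big[Y_{n+1-i}\,N\big(U_i(t,\theta+\tfrac1N)-U_i(t,\theta)\big)-Y\partial_\theta U_i\Big].
\end{gather*}
Since $U$ is smooth on $[0,T]\times[\frac12+\delta,1]$, the difference quotient is $\partial_\theta U_i+O(1/N)$, and both $Y_n$ and $Y_{n+1}$ are within $2E+C/N$ of $Y$. As $Y_n$, $Y$ and $\partial_\theta U_i$ are bounded, $|R_i(n)|\le C(E+1/N)$.

The linear part of the equation for $e_i$ is the generator of a birth process on $I$, since its rates $(N-n)Y_{n+1-i}$ are nonnegative and vanish at $n=N$. Its propagator is a stochastic matrix, and so does not increase the maximum norm. As $E(0)=0$, Duhamel's formula gives $E(t)\le C\int_0^t(E(r)+1/N)\,dr$, and Gronwall's lemma concludes the proof.
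\end{proof}

Finally we turn to trajectories. Let $Z_1,\dots,Z_{N+1}$ follow the Nash equilibrium, with i.i.d.\ initial states and $\mathbb P[Z_j(0)=0]=\bar\theta\ne\frac12$. Let $\mu_N(s)$ be the fraction of all players in state $0$. With $\theta^*$ as in Remark \ref{r:induced}, let $\tilde Z_j$ be i.i.d.\ chains with $\tilde Z_j(0)=Z_j(0)$ that leave state $i$ at rate $(U_i-U_{1-i})_+(T-s,\theta^*(s))$. By the first equation of \eqref{MFG}, $\mathbb P[\tilde Z_j(s)=0]=\theta^*(s)$.

\begin{prop}\label{p:chaos}
There are a coupling and a constant $C=C(T,\bar\theta)$ such that, for every $j$,
\[
\mathbb P\big[Z_j(s)\ne\tilde Z_j(s)\text{ for some }s\le T\big]\le\frac C{\sqrt N},\qquad
\mathbb E\sup_{s\le T}|\mu_N(s)-\theta^*(s)|\le\frac C{\sqrt N}.
\]
\end{prop}

\begin{proof}
By symmetry let $\bar\theta=\frac12+2\delta$ with $\delta>0$. Then $\tilde Z_j$ never leaves state $0$, so $\theta^*\ge\bar\theta$. Give each $j$ an independent Poisson process of unit intensity on $[0,T]\times(0,\infty)$. At a point $(s,z)$ of this process, each of $Z_j$ and $\tilde Z_j$ flips if its own current rate is at least $z$. The pairs $(Z_j,\tilde Z_j)$ are exchangeable. Let $D(s)$ be the probability that a given pair has disagreed by time $s$.

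Let $G$ be the event that $\theta^j(0)\ge\frac12+\delta$ for all $j$. Since $|\theta^j-\mu_N|\le1/N$, Chebyshev's inequality gives $\mathbb P[G^c]\le C/N$. On $G$, Proposition \ref{p:majority} shows that no player ever leaves state $0$, so $\theta^j(s)\ge\frac12+\delta$ for all $j$ and $s$. Therefore, on $G$ and while $Z_j=\tilde Z_j$, their rates differ by at most $C/N+C|\theta^j(s)-\theta^*(s)|$, by Proposition \ref{p:value} and the smoothness of $U$. Comparing $\theta^j$ with the same average over the independent chains $\tilde Z_l$, we get $\mathbb E|\theta^j(s)-\theta^*(s)|\le D(s)+N^{-1/2}$. Hence
\[
D(s)\le\mathbb P[G^c]+C\int_0^s\big(D(r)+N^{-1/2}\big)dr ,
\]
and $D(T)\le C/\sqrt N$ by Gronwall's lemma.

Let $\tilde\mu_N(s)$ be the fraction of the $\tilde Z_j$ in state $0$. Then $\mathbb E\sup_s|\mu_N-\tilde\mu_N|\le D(T)$. On $[0,T]$, $\tilde\mu_N$ is the empirical distribution function of the i.i.d.\ times at which the $\tilde Z_j$ first occupy state $0$, and $\theta^*$ is their distribution function. The Dvoretzky--Kiefer--Wolfowitz inequality \cite{Ma} gives $\mathbb P[\sup_s|\tilde\mu_N-\theta^*|>\varepsilon]\le2e^{-2(N+1)\varepsilon^2}$. Integrating in $\varepsilon$ yields the second estimate.
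\end{proof}

\section{Conclusion}

Parts (a) and (b), for every $\eta\ge0$, rest on the monotonicity of $x_v/v$, $\tau$ and $P$ in $v$, all of which come from one Wronskian. For $\eta=0$, the sign property of Proposition \ref{p:majority} separates the two sides of the shock in the Nash system, and the convergence in (c) follows from the maximum principle on each side.

As in \cite{BZ}, two cases of the selection problem are not treated. For $0<\eta<\frac12$ the background jumps couple the two sides of the shock, and the proofs of Section \ref{s:select} do not apply. For $\bar\theta=\frac12$ the game starts on the axis $x=0$, where the constant in Proposition \ref{p:value} is not controlled.

\begin{thebibliography}{99}
\footnotesize

\bibitem{BC} {\sc E.~Bayraktar and A.~Cohen}, {\em Analysis of a finite state many player game using its master equation}, SIAM J. Control Optim., 56 (2018), pp.~3538--3568.

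\bibitem{BZ} {\sc E.~Bayraktar and X.~Zhang}, {\em On non-uniqueness in mean field games}, Proc. Amer. Math. Soc., 148 (2020), pp.~4091--4106; arXiv:1908.06207. Corrigendum, ibid., 149 (2021), pp.~1359--1360.

\bibitem{CDLL} {\sc P.~Cardaliaguet, F.~Delarue, J.-M.~Lasry, and P.-L.~Lions}, {\em The master equation and the convergence problem in mean field games}, Annals of Mathematics Studies 201, Princeton University Press, 2019.

\bibitem{CDFP} {\sc A.~Cecchin, P.~Dai~Pra, M.~Fischer, and G.~Pelino}, {\em On the convergence problem in mean field games: a two state model without uniqueness}, SIAM J. Control Optim., 57 (2019), pp.~2443--2466.

\bibitem{CDe} {\sc A.~Cecchin and F.~Delarue}, {\em Selection by vanishing common noise for potential finite state mean field games}, arXiv:2005.12153.

\bibitem{CDi} {\sc A.~Cecchin and J.~Dianetti}, {\em Convergence for linear quadratic potential mean field games}, arXiv:2602.14842.

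\bibitem{CP} {\sc A.~Cecchin and G.~Pelino}, {\em Convergence, fluctuations and large deviations for finite state mean field games via the master equation}, Stochastic Process. Appl., 129 (2019), pp.~4510--4555.

\bibitem{DJS} {\sc S.~Daudin, J.~Jackson, and B.~Seeger}, {\em A selection principle for submodular potential mean field games}, arXiv:2612.15559.

\bibitem{DF} {\sc F.~Delarue and R.~Foguen~Tchuendom}, {\em Selection of equilibria in a linear quadratic mean-field game}, Stochastic Process. Appl., 130 (2020), pp.~1000--1040.

\bibitem{GMS} {\sc D.~A.~Gomes, J.~Mohr, and R.~R.~Souza}, {\em Continuous time finite state mean field games}, Appl. Math. Optim., 68 (2013), pp.~99--143.

\bibitem{HL} {\sc B.~Hajek and M.~Livesay}, {\em On non-unique solutions in mean field games}, arXiv:1903.05788.

\bibitem{HMC} {\sc M.~Huang, R.~P.~Malham\'e, and P.~E.~Caines}, {\em Large population stochastic dynamic games: closed-loop McKean--Vlasov systems and the Nash certainty equivalence principle}, Commun. Inf. Syst., 6 (2006), pp.~221--251.

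\bibitem{Kr} {\sc S.~N.~Kru\v zkov}, {\em First order quasilinear equations in several independent variables}, Math. USSR-Sb., 10 (1970), pp.~217--243.

\bibitem{LL} {\sc J.-M.~Lasry and P.-L.~Lions}, {\em Mean field games}, Jpn. J. Math., 2 (2007), pp.~229--260.

\bibitem{Ma} {\sc P.~Massart}, {\em The tight constant in the Dvoretzky--Kiefer--Wolfowitz inequality}, Ann. Probab., 18 (1990), pp.~1269--1283.

\bibitem{Op} {\sc Z.~Opial}, {\em Sur les p\'eriodes des solutions de l'\'equation diff\'erentielle $x''+g(x)=0$}, Ann. Polon. Math., 10 (1961), pp.~49--72.

\bibitem{Sz} {\sc A.-S.~Sznitman}, {\em Topics in propagation of chaos}, in \'Ecole d'\'Et\'e de Probabilit\'es de Saint-Flour XIX, Lecture Notes in Math. 1464, Springer, 1991, pp.~165--251.

\end{thebibliography}
\end{document}
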